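\documentclass{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\poly}{{\sf poly}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\Dec}{{\sf Dec}}
\newcommand{\inp}{{\sf in}}
\newcommand{\Pop}{{\sf Pop}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that $3$-Query RLDCs are Stronger than $3$-Query LDCs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
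\maketitle

\begin{abstract}
We give a short proof of the theorem of Gur, Minzer, Weissenberg and Zheng that $k$-bit messages admit $3$-query relaxed locally decodable codes (RLDCs) of length $k^2\poly(\log k)$ over a constant-size alphabet. Since $3$-query locally decodable codes need nearly cubic length, this theorem separates the two notions. Our decoder is also non-adaptive, and has decoding radius $1/10$.

The original proof builds a quasi-linear, low-soundness decodable PCP from high-dimensional expanders. Ours has two steps. First, we isolate a message bit by binary search inside an expander code, and show that the resulting constraints remain sound when each vertex holds a bounded list of labels. Second, we show that for such constraints a single round of graph powering achieves arbitrarily small soundness error. The only PCP we use is the classical polynomial-size PCP of proximity, applied to a circuit of polylogarithmic size.
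\end{abstract}

\section{Introduction}
A locally decodable code (LDC) allows any bit of the message to be recovered, with probability at least $2/3$, from a few symbols of a corrupted codeword. All known LDCs with constantly many queries have superpolynomial length. Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan~\cite{BGHSV} showed that polynomial length suffices if the decoder may give up when it notices a corruption, and asked whether this relaxation provably helps. We work with the version of their definition given in~\cite{GMWZ}.

\begin{definition}\label{def:rldc}
A code $\mc C\colon\{0,1\}^k\to\Sigma^n$ is a $q$-query relaxed locally decodable code (RLDC) with decoding radius $\delta$ if some randomized algorithm $\Dec$, reading at most $q$ symbols of its first argument, has the following properties for every message $m$ and every word $w$ that is $\delta$-close to $\mc C(m)$.
\begin{itemize}
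\item \textbf{Completeness:} $\Pr[\Dec(\mc C(m),i)=m_i]=1$ for all $i\in[k]$.
\item \textbf{Soundness:} $\Pr[\Dec(w,i)\in\{m_i,\bot\}]\ge 2/3$ for all $i\in[k]$.
\item \textbf{Success rate:} $\Pr[\Dec(w,i)=m_i]\ge2/3$ for at least a $1-16\delta-o(1)$ fraction of $i\in[k]$.
\end{itemize}
\end{definition}

\subsection{RLDCs and PCPs of Proximity}

\paragraph{Constructing RLDCs.} The basic construction of~\cite{BGHSV} stores an encoding of the message, followed by one PCP of proximity (PCPP) for each $i$ that certifies the value of $m_i$. The proof belonging to a given $i$ is a tiny part of the codeword, so it may be entirely corrupted. The shared encoding, on the other hand, is mostly intact. The decoder runs the PCPP verifier, which takes a large constant number of queries.

\paragraph{Three queries.} Gur, Minzer, Weissenberg and Zheng~\cite{GMWZ} reduced the number of queries to three at length $k^2\poly(\log k)$, and so answered the question of~\cite{BGHSV}. To do so they construct a quasi-linear, low-soundness $3$-query PCPP for every circuit. They start from Mie's quasi-linear PCPP~\cite{Mie}, route it onto a high-dimensional expander and amplify it by a sparse direct product test as in~\cite{BMVY}, and then reduce the alphabet by three applications of a new composition theorem that extends~\cite{MR,DH}. To our knowledge this is the only previous proof.

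\subsection{Main Results}
We reprove the RLDC theorem~\cite[Theorem 1.9]{GMWZ} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $C$ and a finite alphabet $\Sigma$ such that, for all sufficiently large $k$, there is a code $\mc C\colon\{0,1\}^k\to\Sigma^n$ with $n\le k^2\log^Ck$ and a non-adaptive $3$-query decoder satisfying the following. If $w$ is $\delta$-close to $\mc C(m)$, for any $\delta\ge0$, then
\begin{enumerate}
\item $\Pr[\Dec(w,i)\notin\{m_i,\bot\}]\le3\delta+\eps$ for every $i\in[k]$, and
\item $\Pr[\Dec(w,i)\ne m_i]\le3\delta$ for a uniformly random $i\in[k]$.
\end{enumerate}
In particular, for $\eps=1/30$ the code is a $3$-query RLDC with decoding radius $1/10$ and relative distance at least $3/10$.
\end{theorem}

Alrabiah, Guruswami, Kothari and Manohar~\cite[Theorem A.2]{AGKM} proved that a $3$-query LDC with constant alphabet size, decoding radius and distance has length $\Omega(k^3/\log^6k)$. The separation of~\cite{GMWZ} follows.

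\begin{corollary}
With three queries and constant alphabet size, decoding radius and distance, RLDCs can be polynomially shorter than all LDCs.
\end{corollary}

The proof of Theorem~\ref{thm:main} takes three classical objects as given: good binary linear codes, constant-degree expander graphs, and PCPPs of polynomial size. Everything else is proved below.

\subsection{Techniques in our Construction}
We keep the layout of~\cite{BGHSV}. As in~\cite{GMWZ}, the proof symbols carry the claimed bit, and the decoder makes one query to the shared encoding and two to the proof. We save work by choosing the shared encoding ourselves, and by using the promise that it is close to the encoding of one fixed message. That promise gives every variable of the proof a true value to compare against.

\paragraph{Soundness against lists.} We place the message in the Fourier coefficients of a function on $\F_2^\ell$, where $\ell\approx\log k$. Adding or subtracting a translate of the function deletes half of the coefficients, and $\ell$ such steps leave only the coefficient of $m_i$. All the intermediate functions lie in one expander code. A step can only about double the fraction of incorrect values, and the expander code forces a small fraction of incorrect values to be tiny, so errors never accumulate. This argument only follows the set of places that hold \emph{some} incorrect value. It therefore works just as well when each place holds a list of values.

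\paragraph{Powering.} Following Dinur~\cite{Dinur}, a proof symbol describes the labels in a whole ball of the constraint graph, and we compare the symbols at the two ends of a random walk. In general this cannot bring the soundness error below $1/2$~\cite{Bogdanov}. Soundness against lists removes the obstruction. At each vertex $v$, list the few labels that are popular at the end of a walk from $v$. A locally valid proof of a false claim must leave these lists in almost every small ball. A long walk therefore meets a vertex where the first symbol has an unpopular label, and the second symbol is then unlikely to agree with it.

Our labels have polylogarithmic length, so a symbol actually holds only a constant number of positions from an encoding of each label and from a PCPP for each constraint. A lemma in the style of Feige and Kilian~\cite{FK} turns popular partial answers back into short lists of complete labels.

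\paragraph{Origins of the ingredients.} The shared encoding is a Tanner code~\cite{Tanner,SS}. Folding of Tanner codes on Cayley graphs appears in~\cite{DL}, and characters serve as Tanner codewords in~\cite{TZ}. The halving steps resemble the sum-check protocol~\cite{LFKN}. We lay them out on a de Bruijn graph, as is common in short PCPs~\cite{PS}, and reduce the degree as in~\cite{PY}. Keeping errors small from one scale to the next is the idea behind the relaxed locally correctable codes of~\cite{KM}, and~\cite{CY} does it with expander codes. Walks of random length are due to Radhakrishnan~\cite{Rad}, and running many inner verifiers on a common seed comes from~\cite{MR,DH}. Soundness against bounded lists is related to the combinatorial gap theorem of Barto and Kozik~\cite{BK}, and to the role of covers in agreement testing~\cite{DD}.

\subsection{Discussion and Open Problems}
The work~\cite{GMWZ} also gives decodable PCPs and PCPPs for general circuits, with applications to reconfiguration. We bypass these results and do not reprove them. It would be interesting to find an elementary quasi-linear PCP for general circuits that is sound against lists, since the argument of Section~\ref{sec:amp} might then replace high-dimensional expanders in that setting as well. We have not tried to optimize $C$ or $|\Sigma|$, both of which are very large.

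\section{Preliminaries}

\paragraph{Notations.} Distances between words are relative Hamming distances. For a tuple $y$ and a set of indices $S$, we write $y_S$ for the restriction. Graphs are undirected and may have loops and parallel edges. In a $d$-regular graph each vertex $v$ has an ordered list $v_1,\dots,v_d$ of neighbors, with multiplicity, and $N_r(v)$ is the set of vertices within distance $r$ of $v$. If every vertex has a loop, then $|N_r(v)|\le d^r$, and an $r$-step random walk from $v$ ends at any given vertex of $N_r(v)$ with probability at least $d^{-r}$.

\subsection{Expanders and Small-Bias Sets}
The first fact is standard; see~\cite[Lemma 2.1]{Dinur}, and duplicate edges to make the expansion constant equal to $1$.

\begin{fact}\label{fact:expander}
There is a constant $d_0$ such that for every $D$ there is a $d_0$-regular graph on $[D]$ in which every set $X$ of at most $D/2$ vertices has at least $|X|$ outgoing edges.
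\end{fact}

Let $e_1,\dots,e_\ell$ be the standard basis of $\F_2^\ell$, let $\chi_i(x)=(-1)^{\langle i,x\rangle}$, and let $\rho$ be the cyclic shift of coordinates, so that $\rho e_j=e_{j+1}$ with indices modulo $\ell$.

\begin{fact}\label{fact:bias}
There are $s_1,\dots,s_D\in\F_2^\ell$ with $2\le D=O(\ell^2)$, and a permutation of $[D]$, also denoted by $\rho$, such that $s_{\rho a}=\rho s_a$ for all $a$, and $|\E_a\chi_i(s_a)|\le0.2$ for all $i\ne0$. Moreover, every $U\subseteq\F_2^\ell$ of density $\mu$ satisfies
\begin{equation}\label{eq:mixing}
\Pr_{x,a}[x\in U\text{ and }x+s_a\in U]\le\mu^2+0.2\mu.
\end{equation}
\end{fact}
\begin{proof}
By Hoeffding's inequality and a union bound, some sequence of $O(\ell)$ vectors has bias at most $0.2$ (for an explicit one, see~\cite{NN}). Shifting a sequence preserves this bound, so we may concatenate its $\ell$ shifts. The left side of~\eqref{eq:mixing} equals $\sum_i\widehat{1_U}(i)^2\,\E_a\chi_i(s_a)$, and the inequality follows from Parseval's identity.
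\end{proof}

\subsection{PCPs of Proximity}
We use the PCP theorem~\cite{AS,ALMSS} in its proximity form.

\begin{theorem}[\cite{BGHSV,DR}]\label{thm:pcpp}
For all constants $\Delta,\kappa>0$ there is a constant $q$ such that every Boolean circuit $\psi$ of size $N$ has a non-adaptive verifier that tosses $O(\log N)$ coins and reads $q$ bits from an input $y$ and a proof of length $\poly(N)$. If $\psi(y)=1$, then some proof is always accepted. If $y$ has distance at least $\Delta$ from every member of $\psi^{-1}(1)$, then every proof is accepted with probability at most $\kappa$.
\end{theorem}

As usual, encoding the inputs removes the proximity parameter.

\begin{corollary}\label{cor:pcpp}
For all constants $c\in\mathbb N$ and $\kappa>0$ there is a constant $q$ such that the following holds. Let $\varphi$ be a circuit of size $N$ whose input is $c$ blocks of $\lambda$ bits. There are a length $M=\poly(N)$, a set $Z$ of $\poly(N)$ seeds, a map $E\colon\{0,1\}^\lambda\to\{0,1\}^M$ with a left inverse $E^*\colon\{0,1\}^M\to\{0,1\}^\lambda$, and a verifier for words $y_1,\dots,y_c,\pi\in\{0,1\}^M$. On seed $z\in Z$ it reads the same positions $z(1),\dots,z(q)$ of each word, and it satisfies:
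\begin{itemize}
\item \textbf{Completeness.} If $\varphi(x_1,\dots,x_c)=1$, then for some $\pi$ it accepts $E(x_1),\dots,E(x_c),\pi$ on all seeds.
\item \textbf{Soundness.} If $\varphi(E^*(y_1),\dots,E^*(y_c))=0$, then for every $\pi$ it accepts on at most a $\kappa$ fraction of the seeds.
\end{itemize}
\end{corollary}
\begin{proof}
Let $E$ be a linear code of length $O(\lambda)$ and constant relative distance $\Delta_0$, and let $E^*$ return the message of a nearest codeword. Let $\psi$ check that its $c$ blocks are codewords whose messages satisfy $\varphi$. By linearity, $\psi$ has size $\poly(N)$. In the soundness case, each member of $\psi^{-1}(1)$ has a block $a$ holding a codeword other than $E(E^*(y_a))$, and this codeword has distance at least $\Delta_0/2$ from $y_a$. So Theorem~\ref{thm:pcpp} applies with $\Delta=\Delta_0/(2c)$. Finally, pad all words to a common length with bits that are ignored, and read each queried position in all the words.
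\end{proof}

\subsection{A Prediction Lemma}
Suppose that a prover receives $t$ independent questions, and that each answer may depend on all of them. The next lemma says that once a random subset of the questions and answers is fixed, a further answer is essentially a function of its own question. The idea is due to Feige and Kilian~\cite{FK}.

For even $t$, let $\mc S_t$ be the distribution that picks a size uniformly from $\{0,\dots,t/2-1\}$ and then a uniform subset of $[t]$ of that size.

\begin{lemma}\label{lem:predict}
Let $y\in[M]^t$ and $\alpha\in\Gamma^t$ be jointly distributed, where $\Gamma$ is finite and $y_1,\dots,y_t$ are independent. Independently of $(y,\alpha)$, draw $S\sim\mc S_t$ and a uniform $j\in[t]\setminus S$, and put $J=(S,y_S)$. For each value of $J$ fix a set $\Pop(J)\subseteq\Gamma^S$ of size at most $L$. Then there are words $g_{J,j,\beta}\colon[M]\to\Gamma$, one for each $J$, $j$ and $\beta\in\Gamma^S$, such that
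\[
\Pr\big[\alpha_S\in\Pop(J)\text{ and }\alpha_j\ne g_{J,j,\alpha_S}(y_j)\big]\le2\sqrt{L/t}.
\]
\end{lemma}
\begin{proof}
Write $S^+=S\cup\{j\}$. For fixed sets $S\subseteq T\subseteq[t]$ define the collision probability
\[
c(S,T)=\E_{y_T}\sum_{\beta\in\Gamma^S}\Pr[\alpha_S=\beta\mid y_T]^2\in[0,1].
\]
Since $S^+$ is a uniform set of size $|S|+1$, telescoping over $|S|$ gives $\E[c(S,S)-c(S^+,S^+)]\le2/t$.

Next fix $S$ and $\beta$, condition on $y_S$, and let $X$ be the indicator of $\alpha_S=\beta$. The variables $X_j=\E[X\mid y_j]-\E X$, for $j\notin S$, are pairwise orthogonal and satisfy $\E[XX_j]=\E[X_j^2]$. Bessel's inequality gives $\sum_{j\notin S}\E[X_j^2]\le\E X$. Summing over $\beta$ and averaging over $y_S$, this reads $\sum_{j\notin S}(c(S,S^+)-c(S,S))\le1$. There are more than $t/2$ terms, so $\E[c(S,S^+)-c(S,S)]\le2/t$. Adding the two bounds,
\begin{equation}\label{eq:collision}
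\E[c(S,S^+)-c(S^+,S^+)]\le4/t.
\end{equation}

Now condition on $J,j,y_j$. Let $p_{\beta\gamma}$ be the probability that $\alpha_S=\beta$ and $\alpha_j=\gamma$, and let $p_\beta=\sum_\gamma p_{\beta\gamma}$. Define $g_{J,j,\beta}(y_j)$ to be a symbol $\gamma$ maximizing $p_{\beta\gamma}$. The probability that $\alpha_S=\beta$ and this prediction fails is $\xi_\beta=p_\beta-\max_\gamma p_{\beta\gamma}$, and
\[
\xi_\beta^2\le p_\beta\,\xi_\beta\le p_\beta^2-\sum_\gamma p_{\beta\gamma}^2.
\]
Hence $\E\sum_\beta\xi_\beta^2\le4/t$ by~\eqref{eq:collision}, and Cauchy--Schwarz gives $\E\sum_{\beta\in\Pop(J)}\xi_\beta\le\sqrt{4L/t}$.
\end{proof}

\section{A Constraint System that is Sound Against Lists}\label{sec:csp}
In this section we express the claim ``$m_i=b$'' by local constraints on a graph of constant degree. Each vertex $v$ receives a label $\sigma_v$, and has one constraint, which involves the labels of its neighbors.

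\begin{definition}
Suppose that each vertex $v$ has a list $\Lambda_v$ of labels, possibly empty. For $r\ge1$, an \emph{$r$-solution at $u$} is a choice of $\sigma_v\in\Lambda_v$ for all $v\in N_r(u)$ that satisfies the constraints of all vertices in $N_{r-1}(u)$.
\end{definition}

\begin{theorem}\label{thm:csp}
There are constants $d,c_0\in\mathbb N$ such that for all sufficiently large $k$ there are:
\begin{itemize}
\item a $d$-regular graph $G$ on a set $V$ of $O(k\log^2k)$ vertices, with a loop at every vertex;
\item a length $\lambda=\poly(\log k)$, and an input $\inp_v(m)\in\{0,1\}^\lambda$ for each $v\in V$ and $m\in\{0,1\}^k$;
\item a circuit $\varphi$ of size $\poly(\log k)$ whose input is $d+2$ blocks of $\lambda$ bits.
\end{itemize}
For $i\in[k]$ and $b\in\{0,1\}$, let $\Psi(m,i,b)$ be the system with labels in $\{0,1\}^\lambda$ whose constraint at $v$ is
\[
\varphi\big((i,b,v),\ \inp_v(m),\ \sigma_{v_1},\dots,\sigma_{v_d}\big)=1.
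\]
These systems satisfy:
\begin{itemize}
\item \textbf{Completeness.} If $b=m_i$, then some labeling satisfies all the constraints.
\item \textbf{List Soundness.} If $b\ne m_i$, then for every $L\ge1$ and all lists of size at most $L$, at most a $1/L$ fraction of the vertices have a $c_0L^2$-solution.
\end{itemize}
\end{theorem}

\subsection{The Construction}
Let $\ell=\lceil\log_2k\rceil$, identify $[k]$ with a subset of $\F_2^\ell$, and set $m_i=0$ outside this subset. Take $s_1,\dots,s_D$ from Fact~\ref{fact:bias} and a prime $p$ with $D<p\le2D$, and regard $[D]$ as a subset of $\F_p$. Let $\mc P$ be the space of polynomials in $\F_p[X]$ of degree at most $0.6D$. Distinct members of $\mc P$ differ on at least $0.4D$ points of $[D]$.

\paragraph{Encoding the message.} For $i,x\in\F_2^\ell$ put
\[
P_i=\prod_{a\,:\,\chi_i(s_a)=-1}(X-a),\qquad\qquad f(x)=\sum_{i}m_i\,\chi_i(x)\,P_i.
\]
By the bias bound, each $P_i$ is a nonzero member of $\mc P$, so $f$ maps $\F_2^\ell$ to $\mc P$. For all $i$ and $a$, either $\chi_i(s_a)=1$ or $P_i(a)=0$. Thus every linear combination $f'$ of the functions $x\mapsto\chi_i(x)P_i$ satisfies
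\begin{equation}\label{eq:tanner}
f'(x)(a)=f'(x+s_a)(a)\qquad\text{for all }x\in\F_2^\ell,\ a\in[D].
\end{equation}

\paragraph{Isolating a bit.} Fix $i$. For $0\le j\le\ell$, let $f_j(x)$ be the sum of $m_{i'}\chi_{i'}(x)P_{i'}$ over all $i'$ that agree with $i$ in the first $j$ coordinates. Then $2f_j(x)=f_{j-1}(x)+(-1)^{i_j}f_{j-1}(x+e_j)$ for $j\ge1$. To make every step use the same edges, set $F_j(x)=f_j(\rho^jx)$. We have
\begin{gather}
F_0(x)=f(x),\qquad F_\ell(x)=m_i\,\chi_i(x)\,P_i,\label{eq:ends}\\
2F_j(x)=F_{j-1}(\rho x)+(-1)^{i_j}F_{j-1}(\rho x+e_1),\label{eq:fold}\\
F_j(x)(\rho^ja)=F_j(x+s_a)(\rho^ja).\label{eq:check}
\end{gather}
Here~\eqref{eq:fold} uses $e_j=\rho^{j-1}e_1$, and~\eqref{eq:check} follows from~\eqref{eq:tanner} and $\rho^js_a=s_{\rho^ja}$.

\paragraph{Constraint graph.} Let $V=\F_2^\ell\times[D]$, and call $\{x\}\times[D]$ the \emph{cloud} of $x$. On each cloud place the expander of Fact~\ref{fact:expander}. In addition, join $v=(x,a)$ to
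\[
v_1=v,\qquad v_2=(\rho x,a),\qquad v_3=(\rho x+e_1,a),\qquad v_4=(x+s_a,a),
\]
and to its preimages under the permutations $v\mapsto v_2$ and $v\mapsto v_3$. This gives an undirected regular graph of degree $d=d_0+6$.

\paragraph{Labels and constraints.} The input at $v=(x,a)$ is $\inp_v(m)=f(x)$. A label is a tuple $\sigma=(\sigma^0,\dots,\sigma^\ell)\in\mc P^{\ell+1}$, written in binary; every string is read as such a tuple by reducing its coefficients modulo $p$. The constraint at $v$ requires that:
\begin{enumerate}
\item[(C1)] $\sigma_v^0=\inp_v(m)$, and $\sigma_v^\ell=0$ if and only if $b=0$;
\item[(C2)] $2\sigma_v^j=\sigma_{v_2}^{j-1}+(-1)^{i_j}\sigma_{v_3}^{j-1}$ for $1\le j\le\ell$;
\item[(C3)] $\sigma_v^j(\rho^ja)=\sigma_{v_4}^j(\rho^ja)$ for $0\le j\le\ell$;
\item[(C4)] the $d_0$ expander neighbors of $v$ have the same label as $v$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:csp}: Size and Completeness}
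We have $|V|=2^\ell D=O(k\log^2k)$. Given $(i,b,v)$, the conditions (C1)--(C4) amount to arithmetic on $\poly(\ell)$ elements of $\F_p$, so a single circuit of size $\poly(\log k)$ checks them. If $b=m_i$, label $(x,a)$ by $(F_0(x),\dots,F_\ell(x))$. Then (C1)--(C3) follow from~\eqref{eq:ends}--\eqref{eq:check}, and (C4) is immediate.

\subsection{Proof of Theorem~\ref{thm:csp}: List Soundness}
Assume that $b\ne m_i$. Given lists $\Lambda_v$, call a vertex $v$ \emph{supported} if each $\sigma\in\Lambda_v$ is the label of $v$ in some $1$-solution at $v$. A vertex with an empty list is supported. The following lemma needs no bound on the size of the lists.

\begin{lemma}\label{lem:empty}
There is a constant $c_0$ such that if at most an $\eta$ fraction of the vertices are unsupported, then at most a $c_0\eta$ fraction of the lists are nonempty.
\end{lemma}
\begin{proof}
We first pass to one list per cloud. Let $\Lambda_x$ be a most frequent list in the cloud of $x$, and say that $(x,a)$ \emph{deviates} if its list is different. Partition each cloud according to the lists. Every deviating part has size at most $D/2$, and hence has at least as many outgoing expander edges as vertices. By (C4), two supported vertices joined by an expander edge have equal lists, so each of these edges has an unsupported endpoint. Thus at most a $2d_0\eta$ fraction of the vertices deviate.

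Call $v$ \emph{good} if it is supported and none of $v_1,v_2,v_3,v_4$ deviates. All but an $\eta'=(1+8d_0)\eta$ fraction of the vertices are good. We take $c_0=210(1+8d_0)$, so we may assume that $\eta'\le1/210$. Define
\[
U_j=\{x:\ \sigma^j\ne F_j(x)\text{ for some }\sigma\in\Lambda_x\},
\]
and let $\mu_j$ be the density of $U_j$. Each of (C1)--(C3) gives one inequality.
\begin{itemize}
\item If $(x,a)$ is good, then $x\notin U_0$ by (C1). Hence $\mu_0\le\eta'$.
\item If $j\ge1$, $x\in U_j$ and $(x,a)$ is good, then $\rho x$ or $\rho x+e_1$ lies in $U_{j-1}$, by (C2) and~\eqref{eq:fold}. Hence $\mu_j\le2\mu_{j-1}+\eta'$.
\item If $x\in U_j$, pick $\sigma\in\Lambda_x$ with $\sigma^j\ne F_j(x)$. These two polynomials differ at $\rho^ja$ for at least $0.4D$ values of $a$. For each such $a$ with $(x,a)$ good, (C3) and~\eqref{eq:check} give $x+s_a\in U_j$. By~\eqref{eq:mixing},
\[
0.4\mu_j-\eta'\le\mu_j^2+0.2\mu_j.
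\]
Hence $\mu_j\le0.1$ implies $\mu_j\le10\eta'$.
\end{itemize}
By induction, $\mu_j\le10\eta'$ for all $j$: the second item gives $\mu_j\le21\eta'\le0.1$, and the third restores the bound. Finally, if $(x,a)$ is good and has a nonempty list, then $x\in U_\ell$ by (C1), \eqref{eq:ends} and $b\ne m_i$. So at most an $11\eta'\le c_0\eta$ fraction of the lists are nonempty.
\end{proof}

\begin{proof}[Proof of list soundness]
Let all lists $\Lambda_v$ have size at most $L$. Let $\Lambda_v^{(r)}$ be the set of labels that $v$ takes in the $r$-solutions at $v$. These sets decrease with $r$, so for each $v$ they change at most $L$ times. Therefore there is an $r\in[c_0L^2]$ such that $\Lambda_v^{(r)}=\Lambda_v^{(r+1)}$ for all but a $1/(c_0L)$ fraction of the vertices $v$.

An $(r+1)$-solution at $v$ satisfies the constraint of $v$, and restricts to an $r$-solution at each neighbor of $v$. So every $v$ with $\Lambda_v^{(r)}=\Lambda_v^{(r+1)}$ is supported with respect to the lists $\Lambda^{(r)}$. By Lemma~\ref{lem:empty}, at most a $1/L$ fraction of these lists are nonempty. The same is then true of the smaller lists $\Lambda^{(c_0L^2)}$.
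\end{proof}

\section{Gap Amplification}\label{sec:amp}
We now turn Theorem~\ref{thm:csp} into a test that reads one symbol from a correct table and one from each of two arbitrary tables.

\begin{theorem}\label{thm:test}
For every $\eps>0$ there is a finite alphabet $\Sigma$ such that, for all sufficiently large $k$, there are tables $I(m)$, $A_i(m)$, $B_i(m)$ over $\Sigma$, for $m\in\{0,1\}^k$ and $i\in[k]$, and a test with the following properties.
\begin{itemize}
\item \textbf{Queries.} The test draws $\omega$ uniformly from a set $\Omega$ of size $k\log^{O_\eps(1)}k$. It reads one entry from each of three tables, at addresses that depend only on $\omega$, and outputs a bit or $\bot$.
\item \textbf{Completeness.} On index $i$ and tables $I(m),A_i(m),B_i(m)$, it always outputs $m_i$.
\item \textbf{Soundness.} On index $i$ and tables $I(m),A,B$, for any $A$ and $B$, it outputs $1-m_i$ with probability at most $\eps$.
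\end{itemize}
\end{theorem}

\subsection{The Construction}
\paragraph{Parameters.} Take $G$ and $\varphi$ from Theorem~\ref{thm:csp}, and set
\[
L=\lceil6/\eps\rceil,\qquad r=c_0L^2,\qquad K=Ld^r,\qquad R=LKr,\qquad\kappa=L^{-d^r-1}.
\]
Apply Corollary~\ref{cor:pcpp} to $\varphi$ with error $\kappa$ to obtain $q,M,Z,E,E^*$, and put $t=4L^3q^2d^{2r}$. The numbers $M$ and $|Z|$ are at most $\log^{O_\eps(1)}k$, and the other numerical parameters depend only on $\eps$.

\paragraph{Words at the vertices.} Let $\Gamma=\{0,1\}^2$, and view a word $g\colon[M]\to\Gamma$ as a pair $(g',g'')$ of binary words. We say that words $\{g_v\}$ \emph{pass at $v$ on seed $z$}, for a given $(m,i,b)$, if the verifier of Corollary~\ref{cor:pcpp} accepts
\[
E(i,b,v),\quad E(\inp_v(m)),\quad g'_{v_1},\dots,g'_{v_d},\quad g''_v
\]
on seed $z$. This depends only on positions $z(1),\dots,z(q)$ of these words.

Given $m$ and $i$, take a labeling $\sigma$ satisfying $\Psi(m,i,m_i)$. The \emph{honest word} at $v$ is $c_v=(E(\sigma_v),\pi_v)$, where $\pi_v$ is the PCPP proof for the constraint of $v$. For $b=m_i$, the honest words pass at every vertex on every seed.

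\paragraph{Tables.} An address of $I$ or $A_i$ is a pair $(u,\zz)$ with $u\in V$ and $\zz=(z_1,\dots,z_t)\in Z^t$. An address of $B_i$ is a pair $(u,J)$, where $J=(S,y_S)$ with $S\subseteq[t]$ and $y_S\in[M]^S$.
\begin{itemize}
\item $I[u,\zz]$ lists the bit of $E(\inp_v(m))$ at position $z_j(h)$, for all $v\in N_R(u)$, $j\in[t]$ and $h\in[q]$.
\item $A_i[u,\zz]$ lists the bit $m_i$, and the symbols $c_v(z_j(h))$ for the same $v,j,h$.
\item $B_i[u,J]$ lists the symbols $c_v(y_j)$, for all $v\in N_R(u)$ and $j\in S$.
\end{itemize}

\paragraph{The test.} On index $i$ and tables $I,A,B$, proceed as follows.
\begin{enumerate}
\item Make the following independent choices: a random walk $u_0,\dots,u_R$ in $G$ from a uniform vertex, a uniform time $\tau\in\{0,\dots,R-1\}$, uniform $\zz\in Z^t$ and $\hh=(h_1,\dots,h_t)\in[q]^t$, and $S\sim\mc S_t$. Put $y_j=z_j(h_j)$ and $J=(S,y_S)$.
\item Read $I[u_0,\zz]$, $A[u_0,\zz]$ and $B[u_\tau,J]$. Let $b$ be the bit in the entry of $A$, let $A(v,j,h)$ be the value it claims for $c_v(z_j(h))$, and put $\alpha^v=(A(v,j,h_j))_{j\in[t]}$. Write $B[u,J]_v\in\Gamma^S$ for the part of an entry of $B$ that concerns $v$.
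\item \textbf{Local check.} Using the entries of $I$ and $A$, check that the claimed values pass at every $v\in N_{R-1}(u_0)$ on each of the seeds $z_1,\dots,z_t$. (The test computes $E(i,b,v)$ by itself.)
\item \textbf{Agreement check.} Check that $B[u_\tau,J]_v=\alpha^v_S$ for every $v\in N_R(u_0)\cap N_R(u_\tau)$.
\item Output $b$ if both checks succeed, and $\bot$ otherwise.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:test}: Size and Completeness}
Each entry has at most $1+2tqd^R$ bits. We let $\Sigma$ be the set of strings of this length, and ignore unused bits. Apart from $u_0$ and $\zz$, the test chooses $R$ neighbor indices together with $\tau,\hh,S$. The distribution of these choices has rational probabilities that depend only on $\eps$. So all choices can be generated from a uniform element of a set $\Omega$ of size $O_\eps(|V||Z|^t)=k\log^{O_\eps(1)}k$. On the honest tables both checks succeed and $b=m_i$.

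\subsection{Proof of Theorem~\ref{thm:test}: Soundness}
Fix $m,i$ and tables $A,B$, and let $I=I(m)$. Let $\mc W$ be the event that $b=1-m_i$ and the local check succeeds. This event is determined by $(u_0,\zz)$.

For a vertex $v$ and a value of $J$, define the set of popular answers
\[
\Pop(v,J)=\Big\{\beta\in\Gamma^S:\ \Pr_u\big[B[u,J]_v=\beta\big]\ge1/L\Big\},
\]
where $u$ is the endpoint of a random walk from $v$ whose length is uniform in $\{0,\dots,R-1\}$. Clearly $|\Pop(v,J)|\le L$. Call $v\in N_R(u_0)$ \emph{exposed} if $\alpha^v_S\notin\Pop(v,J)$. The set of exposed vertices is determined by $(u_0,\zz,\hh,S)$, and so does not depend on the steps of the walk or on $\tau$.

We show that a false claim creates exposed vertices near the walk, that the walk visits one of them, and that the agreement check then fails.

\begin{claim}\label{cl:near}
For each $0\le s\le R-r$, the probability that $\mc W$ holds and $N_r(u_s)$ contains no exposed vertex is at most $3/L$.
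\end{claim}
\begin{proof}
For the analysis, also draw a uniform $j\in[t]\setminus S$. For each $v\in V$, apply Lemma~\ref{lem:predict} to $(y,\alpha^v)$ and the sets $\Pop(v,J)$, conditioned on $u_{s+r}=v$. This conditioning involves only the walk, so the independence assumptions of the lemma hold. We obtain words $g^v_{J,j,\beta}$. Call a pair $(v,h)\in N_R(u_0)\times[q]$ \emph{mispredicted} if $v$ is not exposed and
\[
A(v,j,h)\ne g^v_{J,j,\alpha^v_S}(z_j(h)).
\]
By the lemma, $(u_{s+r},h_j)$ is mispredicted with probability at most $2\sqrt{L/t}$. The set of mispredicted pairs is determined by $(u_0,\zz,S,\hh_S,j)$. Given these and $u_s$, the pair $(u_{s+r},h_j)$ takes each value in $N_r(u_s)\times[q]$ with probability at least $1/(qd^r)$. Therefore
\begin{equation}\label{eq:mispredict}
\Pr\big[N_r(u_s)\times[q]\text{ contains a mispredicted pair}\big]\le2qd^r\sqrt{L/t}=1/L.
\end{equation}

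Now fix $(J,j)$. Since $j\notin S$, the vertex $u_s$ and the seed $z_j$ remain uniform and independent. For every $v\in V$ define lists of words and of labels, each of size at most $L$:
\[
\mc G_v=\{g^v_{J,j,\beta}:\beta\in\Pop(v,J)\},\qquad\Lambda_v=\{E^*(g'):(g',g'')\in\mc G_v\}.
\]
Suppose that $\mc W$ holds, and that $N_r(u_s)$ has no exposed vertex and no vertex of a mispredicted pair. Then for each $v\in N_r(u_s)$, a word of $\mc G_v$ matches all $q$ values claimed for $v$ on seed $z_j$. As the local check succeeds, the following event occurs, with $b=1-m_i$:
\begin{quote}
$(*)$\quad some choice of $g_v\in\mc G_v$, for $v\in N_r(u_s)$, passes at every vertex of $N_{r-1}(u_s)$ on seed $z_j$.
\end{quote}
By Theorem~\ref{thm:csp}, the probability that $\Psi(m,i,1-m_i)$ has an $r$-solution at $u_s$ from the lists $\Lambda_v$ is at most $1/L$. If it has none, then each of the at most $L^{d^r}$ choices of words decodes to labels that violate a constraint in $N_{r-1}(u_s)$. By Corollary~\ref{cor:pcpp}, that choice passes with probability at most $\kappa$ over $z_j$. Hence $(*)$ has probability at most $1/L+L^{d^r}\kappa=2/L$. Averaging over $(J,j)$ and adding~\eqref{eq:mispredict} proves the claim.
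\end{proof}

\begin{claim}\label{cl:hit}
The probability that $\mc W$ holds and none of $u_0,\dots,u_{Kr}$ is exposed is at most $4/L$.
\end{claim}
\begin{proof}
Let $p_a$ be the probability that $\mc W$ holds and none of $u_0,\dots,u_{ar}$ is exposed. Fix $0\le a<K$, and condition on $\zz,\hh,S$ and $u_0,\dots,u_{ar}$. If $N_r(u_{ar})$ contains an exposed vertex, then $u_{(a+1)r}$ is exposed with probability at least $d^{-r}$. By Claim~\ref{cl:near},
\[
p_a-p_{a+1}\ge d^{-r}(p_a-3/L)\ge d^{-r}(p_K-3/L).
\]
Summing over $a$ gives $1\ge Kd^{-r}(p_K-3/L)=Lp_K-3$.
\end{proof}

\begin{claim}\label{cl:reject}
The probability that one of $u_0,\dots,u_\tau$ is exposed and the agreement check succeeds is at most $1/L$.
\end{claim}
\begin{proof}
Condition on $\zz,\hh,S$ and on the walk up to its first exposed vertex $v=u_s$, if there is one. This fixes $\alpha^v_S\notin\Pop(v,J)$, and the rest of the walk is a fresh random walk from $v$. If $\tau\ge s$, then $v\in N_R(u_0)\cap N_R(u_\tau)$, so the agreement check requires $B[u_\tau,J]_v=\alpha^v_S$. The probability of the event in the claim is thus at most
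\[
\frac1R\sum_{s'=s}^{R-1}\Pr\big[B[u_{s'},J]_v=\alpha^v_S\big]\le\Pr_u\big[B[u,J]_v=\alpha^v_S\big]<\frac1L,
\]
where $u$ is distributed as in the definition of $\Pop(v,J)$.
\end{proof}

If the test outputs $1-m_i$, then $\tau<Kr$, or the event of Claim~\ref{cl:hit} occurs, or the event of Claim~\ref{cl:reject} occurs. The total probability is at most $Kr/R+4/L+1/L=6/L\le\eps$. This completes the proof of Theorem~\ref{thm:test}.

\section{The Final RLDC}
It remains to write down the tables with repetitions that make the queries uniform.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the tables and the test of Theorem~\ref{thm:test}.

\paragraph{The code and the decoder.} The codeword $\mc C(m)$ has three blocks, each indexed by $[k]\times\Omega$. At position $(i,\omega)$ they hold, respectively, the entries of $I(m)$, $A_i(m)$ and $B_i(m)$ at the addresses given by $\omega$. The length is $3k|\Omega|\le k^2\log^Ck$.

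On index $i$ the decoder runs the test. For each of the three entries it needs, it independently picks a uniform position among those assigned to that table and address, and reads $w$ there. This is non-adaptive. Because $I(m)$ is shared by all indices, the first query is uniform in the whole first block for every fixed $i$. The other two queries are uniform in the part $\{i\}\times\Omega$ of their blocks.

Let $w$ be $\delta$-close to $\mc C(m)$, and let $\delta_1,\delta_2,\delta_3$ be the fractions of corrupted positions in the three blocks. Then $\delta_1+\delta_2+\delta_3\le3\delta$.

\paragraph{Soundness.} Fix $i$. Imagine that the decoder picks in advance a random position for every address of $A_i$ and of $B_i$. The symbols of $w$ at these positions form tables $A,B$ that are independent of $\omega$. Unless its first query is corrupted, the decoder behaves exactly like the test on $I(m),A,B$. So it outputs $1-m_i$ with probability at most $\delta_1+\eps\le3\delta+\eps$. This is item~1.

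\paragraph{Completeness and success rate.} For uniform $i$, each query is uniform in its block. With probability at least $1-3\delta$ none of them is corrupted, and then the output is $m_i$. This is item~2. Taking $\delta=0$ gives perfect completeness. By Markov's inequality, all but a $9\delta$ fraction of the indices are decoded correctly with probability at least $2/3$.

\paragraph{Radius and distance.} Let $\eps=1/30$. For $\delta\le1/10$ the bound in item~1 is at most $1/3$, so all three conditions of Definition~\ref{def:rldc} hold. If $m_i\ne m'_i$, then the decoder always outputs $1-m_i$ on $w=\mc C(m')$. Item~1 then gives $\dist(\mc C(m),\mc C(m'))\ge(1-\eps)/3\ge3/10$.
\end{proof}

\end{document}
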